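\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NS}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{\dot\triangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The optimal blowup rate for the 3D Navier--Stokes equations in $\dot H^{5/2}$ and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a smooth finite-energy solution of the Navier--Stokes equations on $\R^3$ that blows up at time $T$. We show that the optimal-rate bound $\|u(t)\|_{\dot H^{5/2}}\ge\eps(T-t)^{-1}$ holds outside a set of times of logarithmic density at most $C\eps^2$. For $s>5/2$ we show that, along a sequence of times, $\|u(t)\|_{\dot H^s}$ exceeds the known rate $(T-t)^{-2s/5}$ by a power of a double logarithm. In the other direction, if the equations have a discretely self-similar singularity of Type~I, then for every $s\ge5/2$ there are data arbitrarily small in $\dot H^s$ that blow up at time $1$. The strong lower bound at the optimal rate, with a universal constant, then fails for every $s\ge5/2$. If an arbitrarily small smooth force is allowed, it fails without the hypothesis on self-similar singularities.
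\end{abstract}

\section{Introduction}

This paper concerns the rate at which the $\dot H^s$ norms, $s\ge5/2$, of a smooth solution of the three-dimensional Navier--Stokes equations must grow if the solution blows up at a finite time $T$. The first estimate of this kind is due to Leray (1934):
\begin{equation}\label{leray}
\|\nabla u(t)\|_{L^2}\ge c(T-t)^{-1/4}.
\end{equation}
For general $s>1/2$, scaling suggests the `strong blowup estimate' at the `optimal rate',
\begin{equation}\label{optimal}
\|u(t)\|_{\dot H^s}\ge c_s(T-t)^{-(2s-1)/4}\qquad\text{for all }t<T.
\end{equation}
Robinson, Sadowski, \& Silva (2012) proved this for $1/2<s<5/2$, $s\ne3/2$. The case $s=3/2$ was settled by Cheskidov \& Zaya (2016), Cortissoz \& Montero (2015), and McCormick, Olson, Robinson, Rodrigo, Vidal-L\'opez, \& Zhou (2016).

At $s=5/2$, McCormick et al.\ proved the strong estimate in the smaller space $\dot B^{5/2}_{2,1}$, together with the `weak estimate'
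\begin{equation}\label{weak}
\limsup_{t\uparrow T}\,(T-t)\|u(t)\|_{\dot H^{5/2}}\ge c.
\end{equation}
Benameur \& Orf (2018), improving on Cortissoz, Montero, \& Pinilla (2014), showed that
\begin{equation}\label{BO}
\liminf_{t\uparrow T}\,(T-t)|\log(T-t)|^{1/2}\|u(t)\|_{\dot H^{5/2}}>0.
\end{equation}
For $s>5/2$ the best rate known to us is that of Robinson et al.,
\begin{equation}\label{RSS}
\|u(t)\|_{\dot H^s}\ge c_s\|u_0\|_{L^2}^{(5-2s)/5}(T-t)^{-2s/5}.
\end{equation}
McCormick et al.\ asked whether \eqref{optimal} holds for $s=5/2$, and whether the optimal rate can be reached for $s>5/2$.

We first prove two new lower bounds. Let $\eps_k$ be the minimum of $(T-t)\|u(t)\|_{\dot H^{5/2}}$ over the interval $2^{-k-1}T\le T-t\le2^{-k}T$. We show that
\begin{equation}\label{average}
\sum_{k=0}^{n-1}\eps_k^{-2}\le C\Big(n+\log\big(2+T^{-1/4}\|u_0\|_{L^2}\big)\Big)\qquad\text{for all }n\ge1,
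\end{equation}
with $C$ absolute. So the strong estimate in $\dot H^{5/2}$ holds with constant $\eps$ on all but an asymptotic proportion $C\eps^2$ of these intervals. Both \eqref{weak} and \eqref{BO} follow from \eqref{average}. For $s>5/2$ we show that the rate in \eqref{RSS} is always exceeded:
\begin{equation}\label{loglog}
\limsup_{t\uparrow T}\left(\frac{T-t}{(\log|\log(T-t)|)^a}\right)^{2s/5}\|u(t)\|_{\dot H^s}=\infty\qquad\text{for every }a<1.
\end{equation}

We then turn to \eqref{optimal} itself. A counterexample must blow up, so some singular solution is needed as an input. We use the following hypothesis.

\begin{itemize}
\item[(S)] There are a nonzero classical solution $v$ of the unforced equations on $\R^3\times(-\infty,0)$, a number $\Lambda>1$ and an orthogonal matrix $O$ such that
\[
v(x,t)=\Lambda O^Tv(\Lambda Ox,\Lambda^2t),\qquad |v(x,t)|\le C(|x|+\sqrt{-t})^{-1}.
\]
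\end{itemize}
Assuming (S), we show that for every $s\ge5/2$
\begin{equation}\label{fail}
\inf\big\{\|u_0\|_{\dot H^s}:\ \text{the solution with datum }u_0\text{ blows up at time }1\big\}=0.
\end{equation}
Thus, under (S), $1/2<s<5/2$ is the whole range of $s>1/2$ in which \eqref{optimal} holds. Without assuming (S), we prove the same for solutions driven by an arbitrarily small smooth force, using the forced singularity of OpenAI (2026).

The counterexamples rest on two unconditional facts about the unforced equations. First, data that are arbitrarily small in $\dot H^s$ can generate, near the origin, an almost arbitrary time-dependent diagonal strain. Second, such a strain can steer other small data arbitrarily close to any prescribed state. We prove these in Sections \ref{sec:strain} and \ref{sec:control}. The lower bounds come first, in Sections \ref{sec:52} and \ref{sec:high}, and the counterexamples are in Section \ref{sec:fail}.

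Lei \& Ren (2026) report that Alp\"oge and Buckmaster have announced unforced Type~I blowup through a backward discretely self-similar profile. We have not seen that work, and so we keep (S) as a hypothesis.

\section{Preliminaries}

\subsection{Smooth solutions}

Let $\PP$ be the Leray projector, let $H^\infty=\bigcap_kH^k(\R^3)$, and put
\[
\NS(u)=\partial_tu-\Delta u+\PP(u\cdot\nabla u)=\partial_tu-\Delta u+\PP(\curl u\times u).
\]
A \emph{smooth solution} is a divergence-free field, smooth in time with values in $H^\infty$, that satisfies $\NS(u)=\PP f$. The force $f$ is zero unless we say otherwise. A smooth solution can be continued as long as $\|\nabla u\|_{L^2}$ or $\int\|\nabla u\|_{L^\infty}\rd t$ stays bounded, and it \emph{blows up at $T$} if it cannot be continued to $T$. `Rescaling' refers to $u\mapsto\lambda u(\lambda x,\lambda^2t)$. We write $\hat g(\xi)=\int e^{-\ii x\cdot\xi}g(x)\rd x$.

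\subsection{Homogeneous Besov spaces}

We use the dyadic blocks $\loc_j$ and cut-offs $\dot S_j=\sum_{k<j}\loc_k$ of Bahouri, Chemin, \& Danchin (2011). The norm of $\dot B=\dot B^{5/2}_{2,1}$ is $\|v\|_{\dot B}=\sum_j2^{5j/2}\|\loc_jv\|_{L^2}$, and $\|\nabla v\|_{L^\infty}\le C\|v\|_{\dot B}$. Smooth solutions satisfy $\frac{\mathrm d}{\mathrm dt}\|v\|_{\dot B}\le C\|v\|_{\dot B}^2$ (McCormick et al., 2016). Hence there is an absolute $c_0>0$ such that
\begin{equation}\label{besov}
\text{if }\tau\|v(0)\|_{\dot B}\le c_0,\text{ then $v$ exists on $[0,\tau]$ and }\|v(t)\|_{\dot B}\le2\|v(0)\|_{\dot B}\text{ there}.
\end{equation}

\subsection{Background flows and linear deformations}

For a divergence-free `background' $U$ we consider
\begin{equation}\label{PU}
\partial_tw-\Delta w+\PP\big(\curl w\times(w+U)+\curl U\times w\big)=\PP g,\qquad\nabla\cdot w=0,
\end{equation}
again with $g=0$ unless we say otherwise. If $U$ is a smooth solution, \eqref{PU} says that $\NS(U+w)=\PP g$. We also use linear backgrounds, for which \eqref{PU} is understood through its curl.

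Let $\fa$ be the plane of real diagonal trace-free $3\times3$ matrices. For $\gamma\in\fa$ put
\[
W_\gamma\mu=\PP\big[e^{-\gamma}\mu(e^{-\gamma}\,\cdot\,)\big].
\]
Then $W_\gamma$ annihilates gradients and $\curl W_\gamma\mu=e^\gamma(\curl\mu)(e^{-\gamma}\,\cdot\,)$. We will use the identity
\[
\mathcal L_v\mu:=v\cdot\nabla\mu+\textstyle\sum_j\mu_j\nabla v_j=\curl\mu\times v+\nabla(v\cdot\mu).
\]
With $v=\gamma'(t)x$ it shows that $w=W_{\gamma(t)}\mu(t)$ satisfies
\begin{equation}\label{transport}
\partial_tw+\PP(\curl w\times\gamma'x)=W_\gamma\partial_t\mu.
\end{equation}

\section{Blowup estimate in $\dot H^{5/2}$ (optimal rate at most times)}\label{sec:52}

We follow the frequency at which the solution becomes active, and show that it jumps upwards whenever the $\dot H^{5/2}$ norm is small. We split the solution in the manner of Calder\'on (1990); for other uses of a moving frequency window see Bradshaw \& Gruji\'c (2017). Put
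\[
K_j(u)=\sum_{k<j}2^{5k/2}\|\loc_ku\|_{L^2}+2^{5j/2}\Big(\sum_{k\ge j}\|\loc_ku\|_{L^2}^2\Big)^{1/2}.
\]
This norm is nondecreasing in $j$, and
\begin{gather}
K_j(v+w)\le\|v\|_{\dot B}+C2^{5j/2}\|w\|_{L^2},\qquad
\|\dot S_ju\|_{\dot B}+2^{5j/2}\|u-\dot S_ju\|_{L^2}\le CK_j(u),\label{K1}\\
K_{j+N}(u)\le K_j(u)+C\sqrt N\,\|u\|_{\dot H^{5/2}}\qquad(N=0,1,2,\dots).\label{K2}
\end{gather}

\begin{lemma}\label{lem:front}
There are absolute constants $c_1,C_1>0$ with the following property. If $u$ blows up at $T$ and $(T-t)K_j(u(t))\le c_1$, then
\[
K_j(u(t'))\le C_1K_j(u(t))\quad\text{for }t\le t'<T,\qquad\text{and}\qquad4^j(T-t)<1.
\]
\end{lemma}

\begin{proof}
Write $K=K_j(u(t))$, and let $v$ be the smooth solution with $v(t)=\dot S_ju(t)$. By \eqref{besov} and \eqref{K1}, if $c_1$ is small then $v$ exists on $[t,T]$ and $\|v\|_{\dot B}\le CK$. The difference $w=u-v$ satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2\le\|\nabla v\|_{L^\infty}\|w\|_{L^2}^2,
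\]
so that
\begin{equation}\label{wenergy}
\sup_{[t,T)}\|w\|_{L^2}^2+\int_t^T\|\nabla w\|_{L^2}^2\le C2^{-5j}K^2.
\end{equation}
The first claim now follows from \eqref{K1}.

Suppose that $4^j(T-t)\ge1$. After lowering $j$ and rescaling, we may assume that $j=0$ and $1\le T-t<4$. By \eqref{wenergy}, $Y=\|w\|_{H^1}^2$ is at most $Cc_1^2$ at some time in $[t,T)$. Testing the equation for $w$ with $w-\Delta w$ gives
\[
\dot Y\le C\big(\|\nabla v\|_{L^\infty}+\|\nabla v\|_{L^\infty}^2\big)Y+CY^3\le C(Y+Y^3).
\]
For small $c_1$ this keeps $Y$ bounded up to time $T$, so $u$ does not blow up.
\end{proof}

\begin{theorem}\label{thm:average}
Every smooth solution that blows up at time $T$ satisfies \eqref{average}. In particular, for each $\eps>0$ the set of $k$ with $\eps_k<\eps$ has upper density at most $C\eps^2$.
\end{theorem}

\begin{proof}
Rescale so that $T=1$, and put $R=\|u_0\|_{L^2}$. Let $j(t)$ be the largest integer $j$ with $(1-t)K_j(u(t))\le c_1/2$. Since $K_j(u(t))\le C2^{5j/2}R$, Lemma \ref{lem:front} shows that $j(t)$ is well defined and that
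\begin{equation}\label{range}
-C\log(2+R)\le j(t)\le\tfrac12\log_2\frac1{1-t}.
\end{equation}
Let $t_k$ attain the minimum that defines $\eps_k$, and put $N_k=\lfloor c_2\eps_k^{-2}\rfloor$. By \eqref{K2}, for a small absolute $c_2>0$ we have
\[
(1-t_k)K_{j(t_k)+N_k}(u(t_k))\le c_1.
\]
Fix an integer $P\ge1$ with $2^{1-P}C_1\le1/2$. Since $1-t_{k+P}\le2^{1-P}(1-t_k)$, the lemma gives $j(t_{k+P})\ge j(t_k)+N_k$. We sum over $k$ and use \eqref{range}:
\[
\sum_{k=0}^{n-1}(c_2\eps_k^{-2}-1)\le\sum_{i=0}^{P-1}\big(j(t_{n+i})-j(t_i)\big)\le C\big(n+\log(2+R)\big).\qedhere
\]
\end{proof}

\section{Blowup estimate in $\dot H^s$, $s>5/2$ (weak)}\label{sec:high}

A solution that saturates \eqref{RSS} concentrates a fixed amount of energy at scale $(T-t)^{2/5}$. For the Euler equations, Chae \& Wolf (2020) excluded such concentration under a Type~I bound on $\nabla u$. We give a quantitative argument, averaging over trajectories as in Crippa \& De Lellis (2008).

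\begin{theorem}\label{thm:loglog}
If $s>5/2$, every smooth solution that blows up at time $T$ satisfies \eqref{loglog}.
\end{theorem}

\begin{proof}
Suppose that \eqref{loglog} fails for some $a\in(0,1)$. Put $\lambda(t)=\big((\log|\log(T-t)|)^a/(T-t)\big)^{2/5}$ and fix $0<\alpha<\min(1,s-5/2)$. Interpolation with the energy gives, for $t$ near $T$,
\begin{equation}\label{interp}
\|u\|_{\dot H^\sigma}\le C\lambda^\sigma\quad(0\le\sigma\le s),\qquad\|\nabla u\|_{L^\infty}\le C\lambda^{5/2},\qquad[\nabla u]_{C^\alpha}\le C\lambda^{5/2+\alpha}.
\end{equation}
Take $t_0$ with $\tau=T-t_0\in[2^{-n-1},2^{-n}]$, where $n$ is large, and put
\[
\ell=\log n,\qquad J=J_n=\lceil\tfrac25n+\tfrac1{20}\log_2n\rceil,\qquad\omega=\curl u,\qquad\varpi=\dot S_J\omega.
\]
Let $B$ be the ball of radius $\tau^{2/5}\ell^{-3/\alpha}$ about an arbitrary point $x_0$. This radius exceeds $2^{-J}$, so by \eqref{interp}
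\begin{equation}\label{osc}
|\omega(x_0,t_0)-\varpi(x,t_0)|\le C/(\tau\ell)\qquad(x\in B).
\end{equation}

Let $h_J$ be the kernel of $\dot S_J$ and let $\delta_yg=g(\cdot-y)-g$. Then
\[
\partial_t\varpi+u\cdot\nabla\varpi=\varpi\cdot\nabla u+\Delta\varpi+e,
\]
where, since $\nabla\cdot u=0$,
\[
e=\int\Big(h_J(y)\,\omega(\cdot-y)\cdot\nabla\delta_yu-(\nabla h_J(y)\cdot\delta_yu)\,\delta_y\omega\Big)\rd y.
\]
Hence $\|e\|_{L^1}\le C2^{-J/4}\|u\|_{\dot H^1}\|u\|_{\dot H^{5/4}}\le C2^{-J/4}\lambda^{9/4}$. Also $\|\Delta\varpi\|_{L^\infty}\le C2^{9J/2}$, so $\int_{t_0}^T\|\Delta\varpi\|_{L^\infty}\le Cn\tau^{-4/5}$.

Let $X(x,t)$ be the trajectory of $u$ with $X(x,t_0)=x$. The flow preserves volume, so
\begin{align*}
\frac1{|B|}\int_B\int_{t_0}^T|e(X,t)|\rd t\rd x&\le C\tau^{-1}n^{-1/80}\ell^{1+9/\alpha},\\
\frac1{|B|}\int_B\int_{t_0}^T|\nabla u(X,t)|\rd t\rd x&\le C\int_{t_0}^T\min\big(\lambda^{5/2},|B|^{-1/2}\lambda\big)\rd t\le C\ell^a\log\ell.
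\end{align*}
For the last inequality, use the first entry of the minimum while $T-t\ge\tau\ell^{-15/\alpha}$ and the second afterwards. Choose $x\in B$ at which both time integrals are at most three times their averages.

As $t\uparrow T$, $u(t)$ has a weak limit $u(T)\in L^2$. The energy bound controls $\|\partial_t\varpi\|_{L^\infty}$, so $\varpi(t)$ converges uniformly. By Bernstein's inequality
\[
\|\varpi(T)\|_{L^\infty}\le C2^{5J/2}b_J\le C\tau^{-1}n^{1/8}b_J,\qquad b_J=\sum_{j<J}2^{5(j-J)/2}\|\loc_ju(T)\|_{L^2},
\]
and the sequence $(b_J)$ is square summable.

Now apply Gronwall's inequality backwards along the chosen trajectory. Since $a<1$, the exponential factor is $\exp(C\ell^a\log\ell)=n^{o(1)}$. Together with \eqref{osc}, this gives
\[
\tau\|\omega(t_0)\|_{L^\infty}\le o(1)+n^{1/4}b_{J_n}\qquad(n\to\infty).
\]
The sequence $J_n$ takes each value at most three times, so by the Cauchy--Schwarz inequality
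\[
\int_0^{T-2^{-n}}\|\omega\|_{L^\infty}\rd t\le o(n)+Cn^{3/4}=o(n).
\]
Finally $\frac{\mathrm d}{\mathrm dt}\|\omega\|_{L^2}\le\|\omega\|_{L^\infty}\|\omega\|_{L^2}$, whence $\|\nabla u(T-2^{-n})\|_{L^2}\le2^{o(n)}$. This contradicts \eqref{leray}.
\end{proof}

\section{Failure of the strong blowup estimate for $s\ge5/2$}\label{sec:fail}

In this section we assume two propositions, whose proofs are given in Sections \ref{sec:strain} and \ref{sec:control}.

Call a smooth curve $\beta:[0,2]\to\fa$ \emph{realisable} if for all large $N$ there are smooth solutions $U^N$ on $[0,2]$, odd in $x$, with the following properties as $N\to\infty$, for every $k$ and uniformly in $t$:
\begin{itemize}
\item[(i)] $\|U^N(\cdot,0)\|_{\dot H^s}\to0$ for every $s\ge5/2$;
\item[(ii)] $\|\nabla U^N\|_{W^{k,\infty}}+\|\nabla^2U^N\|_{L^3}$ is bounded, and $\|\curl U^N\|_{W^{k,\infty}}\to0$;
\item[(iii)] $U^N\to\beta'(t)x$ and $\partial_tU^N\to\beta''(t)x$ in $C^k_{\rm loc}(\R^3)$.
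\end{itemize}

\begin{proposition}\label{prop:strain}
Every smooth embedding $[0,2]\to\fa$ is a $C^2$ limit of realisable curves with the same initial point.
\end{proposition}

\begin{proposition}\label{prop:control}
Take $s\ge5/2$, $k\in\mathbb N$ and $\eps>0$. Let $b_\alpha\in H^k$ be divergence free and depend affinely on $\alpha\in\Sigma$, where $\Sigma$ is a closed ball in a finite-dimensional space. Then there are $t_*\in(0,1)$, a realisable $\beta$ with $\|\beta\|_{C^2[t_*,2]}\le\eps$, and $H^\infty$ solutions $w_\alpha$ of \eqref{PU} on $[0,t_*]$ with $U=\beta'x$, such that
\[
\|w_\alpha(0)\|_{\dot H^s}\le\eps,\qquad\|w_\alpha(t_*)-b_\alpha\|_{H^k}\le\eps\qquad(\alpha\in\Sigma).
\]
The data $w_\alpha(0)$ are affine in $\alpha$ and have compactly supported vorticity.
\end{proposition}

The next lemma links the two.

\begin{lemma}\label{lem:limit}
Let $\beta$ be realisable. Let $w$ be an $H^\infty$ solution of \eqref{PU} on $[0,t_1]\subset[0,2]$ with $U=\beta'x$, where $g$ and $\curl w(0)$ are smooth and compactly supported. If $w^N(0)\to w(0)$ in $H^\infty$, then for large $N$ the solution $w^N$ of \eqref{PU} with $U=U^N$ and the same $g$ exists on $[0,t_1]$, and $w^N\to w$ in $C([0,t_1];H^k)$ for every $k$.
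\end{lemma}

\begin{proof}
Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Regarded as a linear equation, the vorticity equation keeps $\langle x\rangle\curl w$ bounded in $H^k$. The field $w$ solves the equation for $w^N$ up to the error
\[
\PP\big(\curl w\times(U^N-\beta'x)+\curl U^N\times w\big),
\]
which tends to zero in $L^1_tH^k$ by (ii), (iii) and dominated convergence. The terms of \eqref{PU} containing $U^N$ equal $\PP(U^N\cdot\nabla w+w\cdot\nabla U^N)$. So the $H^k$ energy estimate for $w^N-w$ ($k\ge3$) involves $U^N$ only through $\|\nabla U^N\|_{W^{k,\infty}}$, and Gronwall's inequality gives the result.
\end{proof}

\subsection{The unforced equations}

\begin{theorem}\label{thm:unforced}
Assume {\rm(S)}. For every $s\ge5/2$ and $\eps>0$ there is a smooth solution of the unforced equations with $\|u_0\|_{\dot H^s}\le\eps$ that blows up at time $1$.
\end{theorem}

Rescaling preserves $T^{(2s-1)/4}\|u_0\|_{\dot H^s}$ and can normalise the energy. So, under (S), the bound \eqref{optimal} fails even if $c_s$ may depend on $\|u_0\|_{L^2}$.

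\begin{proof}
We show that the singularity in (S) has only finitely many unstable directions, and we adjust these by a fixed-point argument.

After rescaling, $v(-1)\ne0$. Interior regularity for bounded solutions, on parabolic cylinders of radius $(|x|+\sqrt{-t})/2$, gives $|\nabla^jv|\le C_j(|x|+\sqrt{-t})^{-1-j}$. Let $X$ be the Hilbert space of divergence-free $y\in L^6$ with finite norm $\|y\|=\|\nabla y\|_{L^2}=\|\curl y\|_{L^2}$. Put $Zy=\Lambda^{-1}Oy(\Lambda^{-1}O^T\cdot)$, so that
\[
\|Zy\|=\Lambda^{-1/2}\|y\|,\qquad Z[v(\Lambda^{-2}t)]=v(t).
\]
For a background vanishing at $x=0$ put $[U]=\sup_t(\|\nabla U\|_{L^\infty}+\|\nabla^2U\|_{L^3})$.

\emph{Step 1: linearisation.} Write $\{a,b\}=a\cdot\nabla b-b\cdot\nabla a$. Then $w=v+y$ solves \eqref{PU} when $\eta=\curl y$ solves
\begin{equation}\label{lin}
\partial_t\eta-\Delta\eta+\{U+v,\eta\}+\{y,\curl(U+v)\}=-\{y,\eta\}-\{U,\curl v\}-\{v,\curl U\}.
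\end{equation}
Fix an integer $p\ge1$. Let $S_U:X\to X$ be the solution operator of the linear left-hand side from time $-1$ to time $-\Lambda^{-2p}$, followed by $Z^p$. For $U=0$ it equals $S^p$, where $S$ is the operator for $U=0$, $p=1$.

On this time interval the last two terms of \eqref{lin} are $O([U])$ in $L^2$, and $\|\{y,\eta\}\|_{H^{-1}}\le C\|y\|\,\|\eta\|_{H^1}$. The $L^2$ energy estimate for $\eta$ therefore shows that, if $y(-1)$ and $[U]$ are small, the solution of \eqref{lin} exists on the whole interval and
\begin{equation}\label{nonlin}
\|Z^py(-\Lambda^{-2p})-S_Uy(-1)\|\le C_p\big(\|y(-1)\|^2+[U]\big).
\end{equation}

We claim that if $[U_j]\to0$ and $y_j\rightharpoonup y$ in $X$, then
\begin{equation}\label{ess}
\limsup\|S_{U_j}y_j-S^py\|\le\Lambda^{-p/2}\limsup\|y_j-y\|.
\end{equation}
The vorticities $\eta_j$ of the linear solutions are bounded in $L^\infty_tL^2\cap L^2_tH^1$. They converge to the vorticity $\eta$ of the solution with $U=0$ and datum $y$, weakly at each time and, by the Aubin--Lions lemma, strongly in $L^2_tL^2_{\rm loc}$. In the energy identity for $\eta_j$ the transport terms vanish and the other terms containing $U_j$ are $O([U_j])$. The terms containing $v$ pass to the limit, because $\nabla v$ tends to zero at infinity and $\nabla^2v\in L^3$. The dissipation is weakly lower semicontinuous. So at the final time
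\[
\limsup\|\eta_j\|_{L^2}^2-\|\eta\|_{L^2}^2\le\limsup\|y_j\|^2-\|y\|^2,
\]
which is \eqref{ess}.

By \eqref{ess}, the essential norm of $S$ is at most $\Lambda^{-1/2}$, and
\begin{equation}\label{close}
\limsup_{[U]\to0}\|S_U-S^p\|\le2\Lambda^{-p/2}.
\end{equation}
Choose $\theta\in(\Lambda^{-1/2},1)$ such that $S$ has no spectrum of modulus $\theta$. Let $P_+$ and $P_-$ be the spectral projections for the exterior and interior of that circle. Then $X_+=P_+X$ is finite-dimensional. We use the equivalent norm $|y|=\max_\pm\|P_\pm y\|$.

\emph{Step 2: the recursion.} Put $\mathsf B=\theta^{-p}S^p$. For large $p$ we have $\|\mathsf B|_{P_-X}\|\le1/2$ and $\|(\mathsf B|_{X_+})^{-1}\|\le1/2$, while $\theta^{-p}\Lambda^{-p/2}$ is as small as we please. By \eqref{nonlin} and \eqref{close} we can fix $p$, and then $\rho>0$, such that
\begin{equation}\label{onestep}
|\theta^{-p}Z^py(-\Lambda^{-2p})-\mathsf By(-1)|\le\tfrac1{20}|y(-1)|+C[U]
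\end{equation}
whenever $|y(-1)|\le\rho$ and $[U]$ is small enough.

Now let $w$ solve \eqref{PU} from a time $t_*$ onwards, and put $T=t_*+1$,
\[
t_n=T-\Lambda^{-2pn},\qquad z_n=\theta^{-pn}\big(Z^{pn}w(t_n)-v(-1)\big),\qquad g_n=z_{n+1}-\mathsf Bz_n.
\]
The field $Z^{pn}w(T+\Lambda^{-2pn}t)$ solves \eqref{PU} with a background of size at most $\Lambda^{-2pn}[U]$, where $[U]$ is now taken over $[t_*,T]$. By \eqref{onestep} there is $\delta>0$ such that
\begin{equation}\label{rec}
|z_n|\le\rho,\quad(\theta\Lambda^2)^{-pn}[U]\le\delta\quad\Longrightarrow\quad w\text{ exists up to }t_{n+1}\text{ and }|g_n|\le\rho/10.
\end{equation}
Note that $\theta\Lambda^2>1$.

\emph{Step 3: the data.} Let $\Sigma=\{\alpha\in X_+:|\alpha|\le\rho/2\}$. Approximate $v(-1)+\alpha$ in $X$ by an affine family $b_\alpha\in H^\infty$, and apply Proposition \ref{prop:control}. We obtain $t_*$, $\beta$ and $w_\alpha$ with
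\[
\|w_\alpha(0)\|_{\dot H^s}\le\eps,\qquad[\beta'x]\le\delta,\qquad|w_\alpha(t_*)-v(-1)-\alpha|\le\rho/10.
\]
Let $w^N_\alpha$ solve \eqref{PU} with background $U^N$ and datum $w_\alpha(0)$, and let $z_n(\alpha)$, $g_n(\alpha)$ refer to $w_\alpha^N$. By Lemma \ref{lem:limit} and compactness, $|z_0(\alpha)-\alpha|\le\rho/5$ on $\Sigma$ for large $N$. We claim that for large $N$, all $n$ and all $\alpha\in\Sigma$,
\begin{equation}\label{recN}
|z_0|,\dots,|z_n|\le\rho\quad\Longrightarrow\quad w^N_\alpha\text{ exists up to }t_{n+1}\text{ and }|g_n|\le\rho/5.
\end{equation}
Since $[U^N]$ is bounded, \eqref{rec} gives this for $n\ge n_0$, with $n_0$ independent of $N$. Suppose that it fails for some $n<n_0$ along sequences $N_j\to\infty$, $\alpha_j\to\alpha$. Apply Lemma \ref{lem:limit} and \eqref{rec}, with $U=\beta'x$, alternately at $t_0,\dots,t_n$. This shows that $w_\alpha$ exists up to $t_{n+1}$, satisfies $|g_n|\le\rho/10$, and is the limit of $w_{\alpha_j}^{N_j}$ on $[0,t_{n+1}]$, a contradiction. Fix $N$ so large that these statements hold and $\|U^N(\cdot,0)\|_{\dot H^s}\le\eps$.

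\emph{Step 4: the choice of $\alpha$.} Let $\Sigma_n$ be the set of $\alpha\in\Sigma$ with $|z_0|,\dots,|z_n|\le\rho$; thus $\Sigma_0=\Sigma$. By induction $\Sigma_n$ is closed and $g_n$ is continuous on it. Extend $P_+g_n$ to a continuous map $G_n:\Sigma\to X_+$ with $|G_n|\le\rho/5$. The map
\[
\alpha\mapsto\alpha-P_+z_0(\alpha)-\sum_{i\ge0}\mathsf B^{-i-1}G_i(\alpha)
\]
is continuous with values of norm at most $2\rho/5$. By Brouwer's theorem it has a fixed point $\alpha\in\Sigma$. If this $\alpha$ lies in $\Sigma_n$, then
\[
|P_+z_{n+1}|=\Big|\sum_{i>n}\mathsf B^{n-i}G_i(\alpha)\Big|\le\frac\rho5,\qquad|P_-z_{n+1}|\le\frac\rho2+\frac\rho5,
\]
so it lies in $\Sigma_{n+1}$. Hence $|z_n|\le\rho$ for all $n$. Therefore $Z^{pn}w^N_\alpha(t_n)\to v(-1)\ne0$, and $\|\nabla w^N_\alpha(t_n)\|_{L^2}\to\infty$.

The smooth solution $u=U^N+w^N_\alpha$ thus blows up at $T\in(1,2)$, and $\|u_0\|_{\dot H^s}\le2\eps$. Rescaling to $T=1$ changes this norm by a bounded factor.
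\end{proof}

\subsection{Arbitrarily small forces}

In place of (S) we now use the following result (OpenAI, 2026, Theorem 1.1; see also Lei \& Ren, 2026). \emph{There are a smooth force $g$, compactly supported in space and time, and a smooth solution $v$ of $\NS(v)=\PP g$ on $[0,1)$, supported in a fixed compact set, such that $\limsup_{t\uparrow1}\|v(t)\|_{L^\infty}=\infty$.}

\begin{theorem}\label{thm:forced}
For every $s\ge5/2$, $k\in\mathbb N$ and $\eps>0$ there are $f\in C^\infty([0,1];H^\infty)$ and a smooth solution with force $f$ that blows up at time $1$, such that
\[
\|u_0\|_{\dot H^s}+\sup_{0\le t\le1}\|f(t)\|_{H^k}\le\eps.
\]
\end{theorem}

\begin{proof}
Replacing $v$ by $\lambda v(\lambda x,1-\lambda^2(1-t))$ makes the force $O(\lambda^{3/2})$ in $L^\infty_tH^k$ as $\lambda\to0$ (cf.\ Lei \& Ren, 2026). So we may assume that $\|g\|_{L^\infty_tH^k}\le\eps$. Below, $\delta\le\eps$ is small, and implied constants depend only on $v$, $g$ and $k$.

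Apply Proposition \ref{prop:control} to the single target $v(0)$, with accuracy $\delta$ in $H^{k+3}$. Shift $v$ and $g$ in time to $[t_*,T)$, where $T=t_*+1$. Let $\tilde g$ be $g$ multiplied by a smooth cut-off that vanishes for $t\le t_*$ and equals $1$ for $t\ge t_*+\delta$. Continue $w$ beyond $t_*$ with force $\tilde g$. On $[t_*,T-\frac14]$ the field $v$ solves the same equation as $w$ up to $O(\delta)$ in $L^1_tH^{k+3}$. By the energy estimate, $w$ exists there and $w-v=O(\delta)$ in $H^{k+3}$. By Lemma \ref{lem:limit} the same holds for $w^N$, with $w^N(0)=w(0)$, when $N$ is large. The field $u^1=U^N+w^N$ satisfies $\NS(u^1)=\PP\tilde g$.

Next we remove the background near the singularity, as in Cao, Chi, \& Nie (2026). Let $\chi\in C_c^\infty$ equal $1$ near the support of $v$, and put
\[
Y=\curl\Big(\chi(x)\int_0^1\sigma U^N(\sigma x,t)\times x\rd\sigma\Big),\qquad u^2=U^N-Y+v.
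\]
Then $Y=U^N$ near the support of $v$, so $\NS(u^2)=\NS(U^N-Y)+\PP g$, which is smooth up to $t=T$. By (iii), for large $N$ both $Y$ and $\NS(U^N-Y)$ are $O(\delta)$ in $H^{k+2}$ on $[t_*,T]$.

Let $\vartheta(t)$ rise smoothly from $0$ to $1$ on $[T-\frac12,T-\frac14]$, and put $u=(1-\vartheta)u^1+\vartheta u^2$. On that interval $d=u^2-u^1$ is $O(\delta)$ in $H^{k+2}$. Hence
\[
f:=\NS(u)=(1-\vartheta)\NS(u^1)+\vartheta\NS(u^2)+\vartheta'd-\vartheta(1-\vartheta)\PP(d\cdot\nabla d)
\]
has $H^k$ norm at most $\eps+O(\delta)$ on $[0,T]$. For large $N$ we have $\|u_0\|_{\dot H^s}\le2\eps$, and $u$ blows up at $T\in(1,2)$. It remains to rescale.
\end{proof}

\section{Small solutions with prescribed strain}\label{sec:strain}

Here we prove Proposition \ref{prop:strain}. As in Bourgain \& Li (2015), the data are sums of $N$ dyadic dilates of one profile, each with velocity gradient of order $1/N$. To leading order each dilate is deformed by the strain of the larger ones, a reduction similar to that of Elgindi (2021). We choose the profile so that the total strain follows a given curve.

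\subsection{The strain of a deformed profile}

Let $\mathcal V$ be the space of fields $V\in C_c^\infty(\R^3\setminus\{0\};\R^3)$ with $V_i$ odd in $x_i$ and even in the other two variables. For such $V$ the matrix $\Phi_V(\gamma)=\nabla(W_\gamma V)(0)$ lies in $\fa$.

\begin{lemma}\label{lem:dense}
The space $\{\Phi_V:V\in\mathcal V\}$ is dense in $C^1_{\rm loc}(\fa;\fa)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be its closure. Put $q_i=e^{-2\gamma_i}$, $y_i=\xi_i^2$ and $z_i=(2\pi)^{-3}\ii\xi_i\hat V_i(\xi)$. By Fourier inversion the $i$th diagonal entry of $\Phi_V$ is
\begin{equation}\label{Phi}
\int q_i\Big(z_i-y_i\frac{q\cdot z}{q\cdot y}\Big)\rd\xi.
\end{equation}
In particular $V\mapsto\Phi_V$ is continuous from $H^3$ to $C^1_{\rm loc}$.

We first show that $\Phi_V\in\mathcal F$ for every Schwartz field $V$ with the stated parities. The matrix $\nabla V(0)$ is diagonal. After subtracting a compactly supported gradient, which does not change $\Phi_V$, we may assume that $V=O(|x|^3)$. Cutting off near $0$ and near infinity then approximates $V$ in $H^3$ by elements of $\mathcal V$.

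The $z_i$ may now be any real test functions that are even in each $\xi_j$ and supported off the coordinate planes. Concentrating them, we see that the integrand of \eqref{Phi} belongs to $\mathcal F$ for each fixed $y\in(0,\infty)^3$ and $z\in\R^3$.

Use the coordinates $p=(q_1/q_3,q_2/q_3)\in(0,\infty)^2$ on $\fa$, and identify $\Phi$ with the planar field $(\Phi_1/q_1,\Phi_2/q_2)$. For $y=(\eps y',1)$ the integrand becomes
\[
\nabla l-l\,\nabla\log(1+\eps y'\cdot p),\qquad l(p)=z_1p_1+z_2p_2+z_3.
\]
Its Taylor coefficients at $\eps=0$ belong to $\mathcal F$. The powers $(y'\cdot p)^n$, $y'\in(0,\infty)^2$, span the homogeneous polynomials of degree $n$. So $l\nabla h\in\mathcal F$ for every affine $l$ and every polynomial $h$. Since $he_i=\nabla(p_ih)-p_i\nabla h$, the space $\mathcal F$ contains all polynomial fields.
\end{proof}

\subsection{Proof of Proposition \ref{prop:strain}}

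Realisability depends only on $\beta'$, so we may take the embedding $\beta_*$ to start at $0$.

\emph{The curve.} Since $\beta_*$ is an embedding, there is $\Phi_*\in C_c^\infty(\fa;\fa)$ with $\Phi_*(\beta_*(t))=(t\beta_*'(t))'$. Then $\beta_*$ solves
\begin{equation}\label{volterra}
\beta'(t)=\int_0^1\Phi(\beta(\sigma t))\rd\sigma,\qquad\beta(0)=0,
\end{equation}
with $\Phi=\Phi_*$. By Lemma \ref{lem:dense} we can take $\Phi=\Phi_V$ close to $\Phi_*$ in $C^1$ on a large disc. Picard iteration and Gronwall's inequality for $\sup_{[0,t]}|\beta-\beta_*|$ give a solution $\beta$ on $[0,2]$ that is uniformly close to $\beta_*$. By \eqref{volterra} it is smooth and $C^2$-close to $\beta_*$. We show that it is realisable. From now on constants depend on $V$ and $\beta$, but not on $N$.

\emph{The approximate solution.} For $1\le j\le N$ put $\ell_j=2^{N-j}$, $\sigma_j=j/N$, and
\[
u_j(x,t)=\ell_j\big(W_{\beta(\sigma_jt)}V\big)(x/\ell_j),\qquad\bar U=\frac1N\sum_{j=1}^Nu_j.
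\]
Let $U=U^N$ be the smooth solution with datum $\bar U(\cdot,0)$. It is odd by uniqueness. For $s>5/2$ we have $\|\bar U\|_{\dot H^s}\le CN^{-1}\sum_j\ell_j^{5/2-s}\le C_s/N$. The sequence $2^{5k/2}\|\loc_kV\|_{L^2}$ is summable and the dilations shift it, so Young's inequality gives $\|\bar U(\cdot,0)\|_{\dot H^{5/2}}\le CN^{-1/2}$. This proves (i).

We use the Lorentz norm $\|g\|_*=\|\nabla^2g\|_{L^{3,1}}$. It is invariant under $g\mapsto\ell g(\cdot/\ell)$, and $\PP$ is bounded for it. Also $\|\nabla g\|_{L^\infty}\le C\|g\|_*$, because $|x|^{-2}\in L^{3/2,\infty}$. The profiles satisfy $|\nabla^kW_{\beta}V|\le C_k(1+|x|)^{-3-k}$, and $\curl u_j$ is supported where $C^{-1}\ell_j\le|x|\le C\ell_j$. Hence
\begin{equation}\label{Ubar}
\|\bar U\|_*+\big\||x|\nabla^3\bar U\big\|_{L^{3,1}}\le C,\qquad\|\Delta\bar U\|_*+\|\curl\bar U\|_{L^\infty}\le C/N.
\end{equation}
By \eqref{transport}, with $A_j=\sigma_j\beta'(\sigma_jt)$,
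\[
\NS(\bar U)=\frac1N\sum_j\PP\big(\curl u_j\times(\bar U-A_jx)\big)-\Delta\bar U.
\]
On the support of $\curl u_j$, for $k\le2$, Taylor's theorem and the decay of the profiles give
\[
\big|\nabla^k\big(u_i-\Phi_V(\beta(\sigma_it))x\big)\big|\le C2^{i-j}\ell_j^{1-k}\quad(i\le j),\qquad|\nabla^ku_i|\le C2^{j-i}\ell_j^{1-k}\quad(i>j).
\]
Moreover, by \eqref{volterra},
\[
\frac1N\sum_{i\le j}\Phi_V(\beta(\sigma_it))=\int_0^{\sigma_j}\Phi_V(\beta(\sigma t))\rd\sigma+O(1/N)=A_j+O(1/N).
\]
So $|\nabla^k(\bar U-A_jx)|\le CN^{-1}\ell_j^{1-k}$ on that support, and $\|\NS(\bar U)\|_*\le C/N$.

\emph{The exact solution.} The difference $z=U-\bar U$ satisfies
\begin{equation}\label{zeq}
\partial_tz+U\cdot\nabla z-\Delta z=-z\cdot\nabla\bar U-\nabla\pi-\NS(\bar U),\qquad-\Delta\pi=\sum_{i,j}\partial_iz_j\,\partial_j(U+\bar U)_i.
\end{equation}
Thus $\|\nabla\pi\|_*\le C(1+\|z\|_*)\|z\|_*$. Since $z$ is odd, $|z|\le C|x|\,\|z\|_*$, and \eqref{Ubar} gives $\|z\cdot\nabla\bar U\|_*\le C\|z\|_*$. The commutator $[\nabla^2,U\cdot\nabla]z$ is bounded in $L^{3,1}$ by $C\|U\|_*\|z\|_*$. The propagator of $\partial_t+U\cdot\nabla-\Delta$ contracts $L^1$ and $L^\infty$, so it is uniformly bounded on $L^{3,1}$. Therefore
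\[
\|z(t)\|_*\le\frac CN+C\int_0^t(1+\|z\|_*)\|z\|_*\rd t'.
\]
For large $N$ it follows that $U$ exists on $[0,2]$ and $\|z\|_*\le C/N$. The standard estimate $\frac{\mathrm d}{\mathrm dt}\|\nabla^kU\|_{L^2}\le C_k\|\nabla U\|_{L^\infty}\|\nabla^kU\|_{L^2}$ gives $\|\nabla^kU\|_{L^2}\le C_k/N$ for $k\ge3$. By Sobolev embedding,
\begin{equation}\label{second}
\|\nabla^2U\|_{W^{k,6}}+\|\nabla^2U\|_{W^{k,\infty}}\le C_k/N\qquad(k\ge0),
\end{equation}
and the same holds for $\bar U$. With \eqref{Ubar}, this proves (ii).

For (iii), note that $\nabla\bar U(0,t)$ is a Riemann sum for \eqref{volterra}, so it tends to $\beta'$ in $C^1[0,2]$. Also $\nabla z(0,t)=O(1/N)$. Differentiating \eqref{zeq} at $x=0$ and using the bounds above gives $\partial_t\nabla z(0,t)=O(1/N)$. By \eqref{second}, the pressure $P$ of $U$ satisfies $\|\nabla^3P\|_{W^{k,6}}\le C_k/N$. The equation then shows that $\nabla^k\partial_tU=O(1/N)$ on bounded sets for each $k\ge2$. Since $U$ and $\partial_tU$ vanish at $x=0$, Taylor's theorem gives (iii). \qed

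\section{Control by a linear strain}\label{sec:control}

Here we prove Proposition \ref{prop:control}. The use of a fast potential flow as a control goes back to Coron (1996). In our case a strong deformation decouples the horizontal planes, as for the slowly varying flows of Chemin \& Gallagher (2010). In each plane, unstable vortices amplify a minute perturbation. Diffusion then removes the vortices and leaves the target.

\subsection{The equations in deformed coordinates}

For a nonzero diagonal matrix $q\ge0$, let $\Delta_q=\sum_iq_i\partial_i^2$, and let $M_q$ be the Fourier multiplier with symbol
\[
q-\frac{q\xi\otimes q\xi}{\xi\cdot q\xi}.
\]
It has norm at most $\max_iq_i$ on $H^k$, annihilates gradients, and takes divergence-free values. Consider
\begin{equation}\label{NSq}
\partial_tw-\Delta_qw+\PP(\curl w\times M_qw)=0,\qquad\nabla\cdot w=0.
\end{equation}
If $q=e^{-2\beta}$ with $\beta\in\fa$, then $W_\beta w=e^\beta(M_qw)(e^{-\beta}\cdot)$ and $e^\beta a\times e^\beta b=e^{-\beta}(a\times b)$. So \eqref{transport} gives, for a smooth curve $\beta$:
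\begin{equation}\label{equiv}
w\text{ solves \eqref{NSq} with }q=e^{-2\beta(t)}\iff W_\beta w\text{ solves \eqref{PU} with }U=\beta'x.
\end{equation}
When $q$ has rank one, $M_q=0$ and \eqref{NSq} is a one-dimensional heat equation. When $q=\diag(1,1,0)$, the operator $M:=M_q$ applies the two-dimensional Leray projector to $(w_1,w_2)$ in each horizontal plane.

\begin{lemma}\label{lem:stable}
Let $q(t)$ be bounded and measurable, and let $k\ge3$. Suppose that $w$ solves \eqref{NSq}, and that $\bar w$ solves it up to an error $e$. Then $z=w-\bar w$ satisfies
\begin{equation}\label{stable}
\|z(t)\|_{H^k}\le C\|z(0)\|_{H^k}+C\int_0^t\Big(\big(\|\curl\bar w\|_{W^{k,\infty}}+\|M_q\bar w\|_{W^{k,\infty}}+\|z\|_{H^k}\big)\|z\|_{H^k}+\|e\|_{H^k}\Big)\rd t',
\end{equation}
where $C$ depends only on $k$ and $\sup|q|$. The same holds with $\nu\Delta_q$, $\nu>0$, in place of $\Delta_q$.

Consequently, an $H^\infty$ solution on a compact time interval persists, and varies continuously in $C_tH^k$, under $H^\infty$ convergence of the data and bounded almost-everywhere convergence of $q$.
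\end{lemma}

\begin{proof}
The $L^2$ norm of $z$ is estimated directly from the equation. For $\eta=\curl z$ we have
\[
\partial_t\eta-\Delta_q\eta+\{M_q\bar w+M_qz,\eta\}+\{M_qz,\curl\bar w\}=-\curl e.
\]
We discard the dissipation and apply the usual $H^{k-1}$ transport estimate, as for the Euler equations. This gives \eqref{stable}. The same estimate gives local existence, and continuation while the $H^3$ norm is bounded. For the last statement, the error made by changing $q$ tends to zero in $L^1_tH^k$ by dominated convergence.
\end{proof}

\subsection{An unstable vortex}

Write points of $\R^3$ as $(X,x_3)$ with $X\in\R^2$, and let $D$ be the closed unit disc. Let $\bar u=\Omega(|X|)X^\perp$ be a smooth field supported in $D$, with vorticity $\bar\zeta$. The linearised Euler operator is
\[
\mathsf L\phi=-\bar u\cdot\nabla\phi-v_\phi\cdot\nabla\bar\zeta,\qquad v_\phi=\nabla^\perp\Delta^{-1}\phi.
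\]
\emph{One can choose $\bar u$ so that $\mathsf L$ has an $L^2$ eigenfunction whose eigenvalue has positive real part.} This is due to Vishik (2018); for compactly supported $\bar u$ see Albritton, Bru\'e, \& Colombo (2022, Section 2). Such an eigenfunction vanishes outside $D$. Fix this $\bar u$, and for fields $\mu$ on $\R^3$ put
\[
\mathcal A\mu=-\mathcal L_{\bar u}\mu-\bar\zeta\,(M\mu)^\perp.
\]

\begin{lemma}\label{lem:mode}
There are $\lambda\in\mathbb C$ with $\lambda_0=\re\lambda>0$, an integer $m\ge1$, and a smooth complex horizontal field $\Psi(X)$ supported in $D$, with the following properties.
\begin{itemize}
\item[(a)] If $\mu$ is smooth and supported in $D\times I$, with $I$ a compact interval, then so is $e^{t\mathcal A}\mu$, and
\[
\|e^{t\mathcal A}\mu\|_{H^j}\le C_{j,\eps}e^{(\lambda_0+\eps)t}\|\mu\|_{H^{j+1}}\qquad(t\ge0,\ \eps>0).
\]
The same is true with $-\bar u$ in place of $\bar u$.
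\item[(b)] $\mathcal A(a\Psi)=\lambda a\Psi$ for every function $a(x_3)$.
\item[(c)] $M\Psi$ and its derivatives are $O(|X|^{-m-1})$, and $\hat\Psi(\xi)=(\ii\xi_1-\xi_2)^{m-1}(1,\ii)+O(|\xi|^{m+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
On $L^2(D)$ the operator $\mathsf L$ is a compact perturbation of a skew-adjoint one, so $e^{t\mathsf L}$ is unitary plus compact. Its growth bound, being positive, is therefore the real part $\lambda_0$ of an eigenvalue $\lambda$ of finite multiplicity.

The flow of $\bar u$ is a differential rotation. So the groups generated by $\bar u\cdot\nabla$ and $\mathcal L_{\bar u}$ grow only polynomially on each $H^j$. Since $\phi\mapsto v_\phi\cdot\nabla\bar\zeta$ gains a derivative, Duhamel's formula and induction on $j$ bound $e^{t\mathsf L}$ on $H^j$ by $C_{j,\eps}e^{(\lambda_0+\eps)t}$. If $\partial_t\mu=\mathcal A\mu$, then $\zeta=\partial_1\mu_2-\partial_2\mu_1$ solves $\partial_t\zeta=\mathsf L\zeta$ in each plane, and $M\mu=v_\zeta$. One more use of Duhamel's formula gives (a). A reflection handles $-\bar u$.

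By rotation invariance and complex conjugation, we may choose $\lambda$ with an eigenfunction $\phi$ proportional to $e^{\ii m\theta}$ in polar coordinates $(\varrho,\theta)$, where $m\ge0$. As $\mathsf L$ annihilates radial functions, $m\ge1$. The stream function $\psi=\Delta^{-1}\phi$ solves Rayleigh's equation
\[
(\lambda+\ii m\Omega)\Delta\psi=\ii m\varrho^{-1}\bar\zeta'\psi,
\]
so it is smooth. Outside $D$ it equals $c'\varrho^{-m}e^{\ii m\theta}$, and $c'\ne0$ by uniqueness for the radial ODE. Equivalently, $\int\phi\,(X_1-\ii X_2)^m\rd X\ne0$.

Put $\Psi=-\int_0^\infty e^{-\lambda t}e^{-t\mathcal L_{\bar u}}(\bar\zeta v_\phi^\perp)\rd t$, so that $(\lambda+\mathcal L_{\bar u})\Psi=-\bar\zeta v_\phi^\perp$. Taking the curl shows that $\partial_1\Psi_2-\partial_2\Psi_1=\phi$. Hence $M\Psi=v_\phi$, which gives (b) and the decay in (c).

The functions $\Psi_1\pm\ii\Psi_2$ have angular dependence $e^{\ii(m\pm1)\theta}$, and so do their Fourier transforms, which are smooth and bounded. Thus $\hat\Psi=c(\ii\xi_1-\xi_2)^{m-1}(1,\ii)+O(|\xi|^{m+1})$. Since $\phi$ has a nonzero moment of order $m$, we have $c\ne0$, and we normalise so that $c=1$.
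\end{proof}

\subsection{The main construction}

For distinct points $y_1,\dots,y_l\in\R^2$ and smooth complex functions $a_i$ supported in a compact interval $I$, put
\begin{equation}\label{atoms}
b=\PP e^\Delta\re\sum_ia_i(x_3)\,(\partial_1+\ii\partial_2)^{m-1}\delta_{y_i}(X)\,(1,\ii,0).
\end{equation}
These fields form a dense subspace of the divergence-free part of $H^k$. Indeed, let $z$ be real, divergence free and orthogonal to all of them. Then $(\partial_1+\ii\partial_2)^{m-1}e^\Delta(1-\Delta)^k(z_1+\ii z_2)=0$. So $z_1=z_2=0$, hence $\partial_3z_3=0$, and $z=0$.

\begin{lemma}\label{lem:amp}
Let $s\ge5/2$ and let $b$ be given by \eqref{atoms}. For small $r>0$ there are $\gamma_r\in\fa$ and an $H^\infty$ solution $w_r$ of \eqref{NSq} with $q=\diag(1,1,0)$ on an interval $[0,\tau_r]$, such that as $r\to0$
\[
\|W_{\gamma_r}w_r(0)\|_{\dot H^s}\to0,\qquad e^\Delta w_r(\tau_r)\to b\quad\text{in every }H^k.
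\]
Here $\gamma_r$ and $\tau_r$ do not depend on the $a_i$. The datum $w_r(0)$ is affine in the $a_i$ and has compactly supported vorticity. The convergence is uniform when the $a_i$ range over a bounded set in $C^\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Put
\[
\delta=r^{m+1},\qquad\nu=r^{2m+1},\qquad h=r^{1/(2m+2)},\qquad L=r^{-6m-9},\qquad t_r=\lambda_0^{-1}J\log(1/r).
\]
Fix an integer $p$ with $h^p\nu^{-1}L^{1/2}\to0$. The constant $J$ will depend only on $m$ and $s$, and an integer $n$ will be chosen after $J$. Constants may depend on these, but not on $r$.

We construct a solution, modulo gradients, of
\begin{equation}\label{slice}
\partial_t\mu+\curl\mu\times M\mu=\nu\Delta_X\mu\qquad(0\le t\le t_r).
\end{equation}
Let $\Pi\mu=\nu^{-1}(r^{-1}\mu_1,r^{-1}\mu_2,\mu_3)(X/r,x_3)$. This operator maps gradients to gradients, and $\|\Pi\mu\|_{L^2}\le\nu^{-1}\|\mu\|_{L^2}$. By direct substitution, $w_r(t)=\PP\Pi\mu(t/(\nu r^2))$ then solves \eqref{NSq} up to time $\tau_r=\nu r^2t_r$.

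\emph{Step 2: the vortices.} Define signs $\epsilon_j=\pm1$ by
\begin{equation}\label{signs}
\sum_{j=0}^{2^p-1}\epsilon_jz^j=\prod_{i=0}^{p-1}(1-z^{2^i}),
\end{equation}
and centres $c_{ij}=(y_i+jhe_1)/r$. For small $r$ the centres are at least $d=h/r$ apart, and $d^{-m-1}=r^{m+1/2}$.

Let $H_n(t)=\sum_{k=0}^n(\nu t\Delta_X)^k/k!$. The field $H_n(t)\bar u$ is circular and supported in $D$. At each time it is a steady Euler flow, with a radial pressure $\bar p(t)$ supported in $D$. Let $\chi_L=\chi(x_3/L)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Define $\bar\mu=(\bar v,\bar\mu_3)$ by
\[
\bar v=\chi_L\sum_{i,j}\epsilon_j(H_n(t)\bar u)(X-c_{ij}),\qquad
\bar\mu_3=-\partial_3(\chi_L^2)\sum_{i,j}\int_0^t\big(H_n(t-t')\bar p(t')\big)(X-c_{ij})\rd t'.
\]
Then $M\bar\mu=\bar v$ and $\bar v\cdot\nabla\bar\mu_3=0$. Modulo a gradient,
\[
\curl\bar\mu\times\bar v=\partial_3(\chi_L^2)\sum_{i,j}\bar p(X-c_{ij},t)\,e_3.
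\]
So $\bar\mu$ solves \eqref{slice} up to an error $O(L^{1/2}r^n)$ in every $H^j$. For small $r$ we have $\chi_L=1$ and $\bar\mu_3=0$ near $\{x_3\in I\}$.

\emph{Step 3: the perturbation.} We build a high-order approximate solution, following Grenier (2000). Let $\mu'$ be supported in the union of the cylinders $(c_{ij}+D)\times I$. Modulo gradients, $\bar\mu+\mu'$ has the same error in \eqref{slice} as $\bar\mu$ provided that
\[
\partial_t\mu'+\mathcal L_{\bar v}\mu'+\curl(\bar\mu+\mu')\times M\mu'=\nu\Delta_X\mu'.
\]
Write this as
\begin{equation}\label{pert}
\partial_t\mu'=\mathcal A\mu'+E(\mu'),\qquad E(\mu')=E_1\mu'+E_2\mu'-\curl\mu'\times M\mu'.
\end{equation}
Here $\mathcal A$ acts separately on the part of $\mu'$ in each cylinder, with the vortex $\epsilon_j\bar u(\cdot-c_{ij})$. The operator $E_1$ collects the viscous term and the terms containing $\bar v(t)-\bar v(0)$. The operator $E_2$ is the action, on the initial vorticity in each cylinder, of the velocity induced by the parts of $\mu'$ in the other cylinders. All these terms are supported in the cylinders. Since the kernel of $M$ decays like $|X|^{-2}$,
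\[
\|E_1\mu'\|_{H^j}\le C\nu t_r\|\mu'\|_{H^{j+2}},\qquad\|E_2\mu'\|_{H^j}\le Cd^{-2}\|\mu'\|_{H^j}.
\]

Put $N_j(\mu')=\sup_{0\le t\le t_r}e^{\lambda_0(t_r-t)}\|\mu'(t)\|_{H^j}$ and $\mathcal Gg=\int_0^te^{(t-t')\mathcal A}g(t')\rd t'$. Lemma \ref{lem:mode}(a), with $\eps=\lambda_0/(4J)$, gives
\[
N_j(\mathcal Gg)\le Cr^{-1/4}N_{j+1}(g).
\]
If $N_{j+2}(\mu')$ and $N_{j+2}(\mu'')$ are $O(\delta)$, then
\[
N_j\big(E(\mu')-E(\mu'')\big)\le Cr\,N_{j+2}(\mu'-\mu'').
\]
Define
\[
\mu^0=\delta\re\sum_ie^{\lambda(t-t_r)}a_i(x_3)\Psi(X-c_{i0}),\qquad\mu^{k+1}=\mu^0+\mathcal GE(\mu^k).
\]
Then $\partial_t\mu^0=\mathcal A\mu^0$ and $N_j(\mu^0)\le C\delta$. By Lemma \ref{lem:mode}(c) we have the better bound $N_j(E_2\mu^0)\le C\delta d^{-m-1}$, so $N_j(E(\mu^0))\le C\delta r^{m+1/2}$. By induction on $k$,
\begin{equation}\label{iterates}
N_j(\mu^{k+1}-\mu^k)\le C_{j,k}\,\delta\,r^{m+1/4+3k/4}\qquad\text{for all }j.
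\end{equation}
The error of $\mu^n$ in \eqref{pert} is $E(\mu^{n-1})-E(\mu^n)$. Hence $\mu^a=\bar\mu+\mu^n$ solves \eqref{slice} up to $O(L^{1/2}r^{n/2})$ in $H^3$. Its datum $\bar\mu(0)+\mu^0(0)$ does not depend on $n$.

Once $r$ is small, $\curl\mu^a$ and $M\mu^a$ are bounded in $W^{3,\infty}$ by a constant depending only on $\bar u$ and $\chi$. So \eqref{stable} amplifies small errors on $[0,t_r]$ by at most $Cr^{-C_*J}$, with $C_*$ independent of $n$. For $n$ large enough we obtain an exact solution $\mu=\mu^a+z$ of \eqref{slice}, modulo gradients, with $z(0)=0$ and $\|z\|_{H^3}\le\nu^2$.

\emph{Step 4: the final state.} We apply $e^\Delta\PP\Pi$ to each part of $\mu(t_r)$ and estimate in $H^k$.

The polynomial \eqref{signs} vanishes to order $p$ at $z=1$. So the Fourier transform of $\Pi\bar v$ is bounded by $C(h|\xi|)^p$ times a function of $L^2$ norm $O(\nu^{-1}L^{1/2})$, and $\bar v$ contributes $O(h^p\nu^{-1}L^{1/2})$. By their $L^2$ bounds, the fields $\bar\mu_3e_3$, $\mu^n-\mu^0$ and $z$ contribute $O(\nu^{-1}t_rL^{-1/2})$, $O(r^{1/4})$ and $O(\nu)$ respectively. All four contributions tend to zero.

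Finally,
\[
\Pi\mu^0(t_r)=\re\sum_ia_i(x_3)\,r^{-m-1}\Psi\big((X-y_i)/r\big).
\]
The Fourier transform of $r^{-m-1}\Psi(\cdot/r)$ is
\[
r^{1-m}\hat\Psi(r\xi)=(\ii\xi_1-\xi_2)^{m-1}(1,\ii)+O(r^2|\xi|^{m+1}).
\]
So the contribution of $\mu^0$ tends to $b$.

\emph{Step 5: the initial state.} Take $e^{\gamma_r}=\diag(L^{1/3},L^{1/3},L^{-2/3})$. We have $\Pi\bar\mu(0)=\chi_LQ(X)$, where $Q$ is horizontal and $\|Q\|_{H^s(\R^2)}\le C\nu^{-1}r^{-s}$. Hence
\[
W_{\gamma_r}\Pi\bar\mu(0)=\PP\big[L^{-1/3}(\chi Q)(L^{-1/3}\,\cdot\,)\big].
\]
Its $\dot H^s$ norm is at most $CL^{-(2s-1)/6}\nu^{-1}r^{-s}=Cr^{m(2s-3)+2s-5/2}$, which tends to zero. The norm of $W_{\gamma_r}\Pi$ on $H^s$ is at most $Cr^{-\kappa}$, with $\kappa$ depending only on $m$ and $s$, while $\|\mu^0(0)\|_{H^s}\le Cr^J$. We take $J=\kappa+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:control}}

By density we may assume that $b_\alpha$ has the form \eqref{atoms}, with fixed points $y_i$ and with the $a_i$ affine in $\alpha$. Apply Lemma \ref{lem:amp} with $r$ small. Starting from $w_r(0)$, run \eqref{NSq} with $q=\diag(1,1,0)$ for time $\tau_r$. Then run it with $q=\diag(1,0,0)$, $\diag(0,1,0)$ and $\diag(0,0,1)$, for unit time each. The final state is $e^\Delta w_r(\tau_r)$, which is close to $b_\alpha$.

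Replace each of the four matrices $q$ by $q+\eta I$. By Lemma \ref{lem:stable} and the compactness of $\Sigma$, the final state changes by an arbitrarily small amount as $\eta\to0$, uniformly in $\alpha$. The operators $\Delta_q$ and $M_q$ are homogeneous of degree one in $q$. So we may divide $q+\eta I$ by $\det(q+\eta I)^{1/3}$ and multiply its duration by the same number, which tends to zero. The four matrices now have the form $e^{-2p_i}$ with $p_1,\dots,p_4\in\fa$, and the total duration $t_*$ is less than $1$. Put $p_0=\gamma_r$ and $p_5=0$. For small $\eta$ these six points are distinct.

Choose a smooth embedded arc that starts at $p_0$, passes through $p_1,\dots,p_4$ in order, and ends at $p_5$. Reparametrising it, we obtain embeddings of $[0,2]$ that start at $p_0$, tend to $p_i$ almost everywhere on the $i$th time interval, and tend to $0$ in $C^2[t_*,2]$. By Proposition \ref{prop:strain} there is a uniformly bounded sequence of realisable curves $\beta$ with the same three properties.

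Let $w$ solve \eqref{NSq} with $q=e^{-2\beta}$ and datum $w_r(0)$, and put $w_\alpha=W_\beta w$. By \eqref{equiv}, $w_\alpha$ solves \eqref{PU} with $U=\beta'x$. Its datum $W_{\gamma_r}w_r(0)$ has the required properties by Lemma \ref{lem:amp}. Far enough along the sequence, Lemma \ref{lem:stable} shows that $w_\alpha$ exists on $[0,t_*]$ and that $w_\alpha(t_*)$ is within $\eps$ of $b_\alpha$ in $H^k$ for all $\alpha\in\Sigma$. \qed

\section{Conclusion}

The optimal rate in $\dot H^{5/2}$ holds at most times for every solution that blows up. Under (S), it cannot hold at all times with a universal constant, in $\dot H^{5/2}$ or in any higher homogeneous Sobolev space. We have not proved (S); without it, our counterexamples need a force, though an arbitrarily small one.

The counterexamples violate \eqref{optimal} at the initial time, with a different solution for each constant. They do not decide whether each individual solution satisfies $\liminf_{t\uparrow T}(T-t)\|u(t)\|_{\dot H^{5/2}}>0$, or whether a weak estimate holds at the optimal rate for $s>5/2$.

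\section*{References}
\parindent0pt\parskip4pt

D. Albritton, E. Bru\'e, and M. Colombo. Non-uniqueness of Leray solutions of the forced Navier--Stokes equations. {\it Ann. of Math.} {\bf196} (2022) 415--455.

H. Bahouri, J.-Y. Chemin, and R. Danchin. {\it Fourier analysis and nonlinear partial differential equations}. Springer (2011).

J. Benameur and H. Orf. On the blow up criterion of 3D-Navier--Stokes equation in $\dot H^{5/2}$. arXiv:1804.07363 (2018).

J. Bourgain and D. Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. {\it Invent. Math.} {\bf201} (2015) 97--157.

Z. Bradshaw and Z. Gruji\'c. Frequency localized regularity criteria for the 3D Navier--Stokes equations. {\it Arch. Ration. Mech. Anal.} {\bf224} (2017) 125--133.

C.P. Calder\'on. Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$. {\it Trans. Amer. Math. Soc.} {\bf318} (1990) 179--200.

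S. Cao, Z. Chi, and P. Nie. Density of forces producing Navier--Stokes blowup. arXiv:2609.10262 (2026).

D. Chae and J. Wolf. Energy concentrations and Type I blow-up for the 3D Euler equations. {\it Comm. Math. Phys.} {\bf376} (2020) 1627--1669.

J.-Y. Chemin and I. Gallagher. Large, global solutions to the Navier--Stokes equations, slowly varying in one direction. {\it Trans. Amer. Math. Soc.} {\bf362} (2010) 2859--2873.

A. Cheskidov and K. Zaya. Lower bounds of potential blow-up solutions of the three-dimensional Navier--Stokes equations in $\dot H^{3/2}$. {\it J. Math. Phys.} {\bf57} (2016) 023101.

J.-M. Coron. On the controllability of 2-D incompressible perfect fluids. {\it J. Math. Pures Appl.} {\bf75} (1996) 155--188.

J.C. Cortissoz and J.A. Montero. Lower bounds for possible singular solutions for the Navier--Stokes and Euler equations revisited. arXiv:1503.03063 (2015).

J.C. Cortissoz, J.A. Montero, and C.E. Pinilla. On lower bounds for possible blow-up solutions to the periodic Navier--Stokes equation. {\it J. Math. Phys.} {\bf55} (2014) 033101.

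G. Crippa and C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. {\it J. Reine Angew. Math.} {\bf616} (2008) 15--46.

T.M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. {\it Ann. of Math.} {\bf194} (2021) 647--727.

E. Grenier. On the nonlinear instability of Euler and Prandtl equations. {\it Comm. Pure Appl. Math.} {\bf53} (2000) 1067--1091.

Z. Lei and X. Ren. A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. arXiv:2611.41379 (2026).

J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\it Acta Math.} {\bf63} (1934) 193--248.

D.S. McCormick, E.J. Olson, J.C. Robinson, J.L. Rodrigo, A. Vidal-L\'opez, and Y. Zhou. Lower bounds on blowing-up solutions of the three-dimensional Navier--Stokes equations in $\dot H^{3/2}$, $\dot H^{5/2}$, and $\dot B^{5/2}_{2,1}$. {\it SIAM J. Math. Anal.} {\bf48} (2016) 2119--2132.

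OpenAI. Finite time blowup for Navier--Stokes. Manuscript, 8 September 2026.

J.C. Robinson, W. Sadowski, and R.P. Silva. Lower bounds on blow up solutions of the three-dimensional Navier--Stokes equations in homogeneous Sobolev spaces. {\it J. Math. Phys.} {\bf53} (2012) 115618.

M. Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II. arXiv:1805.09426 and arXiv:1805.09440 (2018).

\end{document}
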